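\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\title{Sharply 2-transitive actions of linear and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B22; Secondary 20F67, 20H20}
\keywords{sharply $2$-transitive, linear groups, hyperbolic groups.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gen}[1]{\langle#1\rangle}
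\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Char}{char}

\begin{document}
\begin{abstract}
Let $L<\GL_n(\R)$, $n\ge2$, be a nontrivial countable group without involutions or nontrivial scalars. We show that adjoining two matrices to $L$ produces a group with continuum many nonsplit sharply $2$-transitive actions, all extending any prescribed transitive action of $L$ that is free on pairs. In particular there are nonsplit examples in degree two, and we determine the fields over which they occur. The proof rests on a criterion for an acylindrically hyperbolic group to be sharply $2$-transitive. The criterion also yields cocompact lattices in $\Isom(\mathbf H^n)$ for all $n\ge2$, and an infinite hyperbolic Kazhdan group, that are sharply $2$-transitive.
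\end{abstract}
\maketitle

\section{Introduction}
An action $X\curvearrowleft\Gamma$ is \emph{free on pairs} if only the identity fixes two distinct points. It is \emph{sharply $2$-transitive} if it is also transitive on ordered pairs of distinct points. We then call $\Gamma$ a sharply $2$-transitive group, and say that it is \emph{nonsplit} if its only abelian normal subgroup is the trivial one. Nonsplit examples are usually obtained by building the group together with its action. This paper concerns groups that are given in advance.

\begin{question}
Which groups, and in particular which linear groups, admit a nonsplit sharply $2$-transitive action?
\end{question}

There are some evident restrictions. In an infinite sharply $2$-transitive group any two points are interchanged by a unique element, which is an involution. So the involutions form a single infinite conjugacy class. An involution $t$ interchanges infinitely many pairs, and an element carrying one such pair to another commutes with $t$. So the centralizer of $t$ is infinite too. Theorem \ref{thm:hyp} shows that for a large class of hyperbolic groups there are no other restrictions.

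Finite sharply $2$-transitive groups split \cite{Za}, as do locally finite ones \cite{Wa}. Linear ones split unless their involutions act without fixed points \cite{GG14,GMS}, a condition known as \emph{permutational characteristic $2$}. The first nonsplit examples are due to Rips, Segev and Tent \cite{RST}. They were followed by examples in other characteristics \cite{RT,AAT}, simple examples \cite{AT}, and finitely generated simple examples with property (T) \cite{AG}.

\begin{defi}
A transitive action $A\bs L\curvearrowleft L$ \emph{embeds} in $B\bs H\curvearrowleft H$ if $L\le H$ and $B\cap L=A$.
\end{defi}

Glasner and Gulko \cite{GG} gave the first nonsplit linear examples. They start with a countable group $L<\SL_n(\R)$, $n\ge3$, without involutions or nontrivial scalars, and a transitive action of $L$ that is free on pairs. By adjoining infinitely many matrices they embed this action in a nonsplit sharply $2$-transitive action of a countable group $H<\SL_n(\R)$, which also has uncountably many primitive actions. Amelio and Andr\'e \cite{AA} recently found a nonsplit example in $\SL_3(\Z)$. They embed $(F_2\times\Z/2\Z)*F_2$ there and appeal to Tent and Ziegler \cite{TZ}. By work of de la Nuez Gonz\'alez and Sullivan \cite{NS}, this virtually free group is itself sharply $2$-transitive; it was the first finitely presented nonsplit example.

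Our first result strengthens the main theorem of \cite{GG}.

\begin{theorem}[Linear groups]\label{thm:s2t}
Let $\Bbbk$ be an uncountable field and $n\ge2$, with $n\ge3$ if $\Char\Bbbk=2$. Let $L<\GL_n(\Bbbk)$ be a nontrivial countable group without involutions or nontrivial scalars. Then there are $c,t\in\GL_n(\Bbbk)$, of determinant $1$ if $n\ge3$, such that
$$H=\gen{L,c,t}\cong L*(\Z\times\Z/2\Z),$$
and every transitive action of $L$ that is free on pairs embeds in $2^{\aleph_0}$ pairwise nonequivalent nonsplit sharply $2$-transitive actions of $H$.
\end{theorem}

Thus $H$ does not depend on the action, and it is finitely generated or finitely presented whenever $L$ is. (If $L$ is trivial, first replace it by an infinite cyclic group.) Moreover $n=2$ is allowed. Glasner and Gulko proved that sharply $2$-transitive subgroups of $\SL_2(\Bbbk)$ split, for any field $\Bbbk$, and raised the problem of extending this to $\GL_2$ and $\PGL_2$. The groups in \cite{TZ,NS,AA} do not decide the matter, since their involutions centralize nonabelian free groups. The answer is as follows.

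\begin{theorem}[Degree two]\label{thm:n2}
Let $\Bbbk$ be a field and $\cO$ a ring of $S$-integers in a number field.
\begin{enumerate}
\item $\GL_2(\Bbbk)$ has a nonsplit sharply $2$-transitive subgroup if and only if $\Char\Bbbk\ne2$ and $\Bbbk$ is not algebraic over a finite field. The same holds for $\PGL_2(\Bbbk)$.
\item $\GL_2(\cO)$ has a nonsplit sharply $2$-transitive subgroup if and only if $\cO^\times$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
A nonsplit group has trivial centre, so if it lies in $\GL_2(\Bbbk)$ it embeds in $\PGL_2(\Bbbk)$. In characteristic $2$ we have $\PGL_2(\overline\Bbbk)\cong\SL_2(\overline\Bbbk)$, and the result of \cite{GG} just quoted applies. If $\Bbbk$ is algebraic over a finite field then $\PGL_2(\Bbbk)$ is locally finite, and \cite{Wa} applies. The centralizer of a noncentral involution of $\GL_2(\cO)$ acts on its two eigenlines by units, so it is finite if $\cO^\times$ is. This proves necessity.

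For sufficiency, let $R$ be a domain of characteristic other than $2$ with a unit $\lambda$ of infinite order. By Theorem \ref{thm:s2t} it is enough to embed $\Z*(\Z\times\Z/2\Z)$ in $\GL_2(R)$ without nontrivial scalars. The field generated by $\lambda$ has an absolute value with $|\lambda|>1$. Let $E\cong\Z\times\Z/2\Z$ be generated by $c=\diag(\lambda,1)$ and $\diag(-1,1)$; it acts on the projective line by $z\mapsto\pm\lambda^iz$. Take $\mu=\lambda^m$ with $m$ large and
$h=\left(\begin{smallmatrix}1+\mu&\mu\\1&1\end{smallmatrix}\right)$.
The points $h(0)=\mu$ and $h(\infty)=1+\mu$ are nonzero, and their ratio is close to $1$ but not equal to it. So the pair has a neighbourhood $U$ with $eU\cap U=\emptyset$ for all $1\ne e\in E$. For large $M$, every nontrivial power of $g=hc^Mh^{-1}$ maps the complement of $U$ into $U$. By ping-pong, $\gen g*E$ acts faithfully on the projective line.
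\end{proof}

Theorem \ref{thm:s2t} comes from a criterion that has nothing to do with linearity. Let $\Gamma$ act isometrically on a geodesic Gromov hyperbolic space $\Omega$, with base point $o$. A loxodromic element $c$ is \emph{WPD} if for every $D$ there is an $m$ such that only finitely many elements move both $o$ and $c^mo$ by at most $D$. Such an element lies in a unique maximal virtually cyclic subgroup $E(c)$, the stabilizer of $\gen co$ up to finite Hausdorff distance \cite[Lemma 6.5]{DGO}. A subgroup $A\le\Gamma$ is \emph{malnormal} if $A\cap gAg^{-1}=1$ for all $g\notin A$, that is, if $A\bs\Gamma\curvearrowleft\Gamma$ is free on pairs.

\begin{theorem}[The criterion]\label{thm:crit}
Let $\Gamma$ be a countable group, all of whose involutions are conjugate to a noncentral involution $t$. Suppose that $\Gamma$ acts on a hyperbolic space $\Omega$ with a loxodromic WPD element $c$ such that $E:=E(c)=\gen c\times\gen t$. Then $\Gamma$ has $2^{\aleph_0}$ pairwise nonequivalent nonsplit sharply $2$-transitive actions of permutational characteristic $2$.

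Moreover, let $A\le L<\Gamma$, where $L$ has bounded orbits in $\Omega$ and $A$ is malnormal in $\Gamma$ and has no involutions. If $C_\Gamma(t)=E$, assume also that no nontrivial element of $A$ is a product of two conjugates of elements of $E$. Then the actions can be chosen so that $A\bs L\curvearrowleft L$ embeds in each of them.
\end{theorem}

\begin{theorem}[Hyperbolic groups]\label{thm:hyp}
Let $\Gamma$ be an infinite word hyperbolic group whose finite subgroups of even order all have order $2$. Then $\Gamma$ is sharply $2$-transitive if and only if its involutions form a single infinite conjugacy class and have infinite centralizers. In that case it is nonsplit.
\end{theorem}

\begin{cor}\label{cor:ex}
There are nonsplit sharply $2$-transitive groups among
\begin{enumerate}
\item the cocompact lattices in $\Isom(\mathbf H^n)$, for every $n\ge2$;
\item the cocompact lattices in $\PSL_2(\CC)$;
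\item the word hyperbolic groups with Kazhdan's property (T).
\end{enumerate}
\end{cor}

To our knowledge, all previously known finitely presented nonsplit examples are virtually free.

We construct a point stabilizer inside $\Gamma$ as an increasing union of small subgroups. This strategy goes back to Margulis and Soifer \cite{MS}, and Hull and Osin \cite{HO} used it to find highly transitive actions of acylindrically hyperbolic groups. The two basic ways of enlarging a subgroup are those of \cite{RST}, with elements of $\Gamma$ in place of new generators. We control these elements through the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}. The main work is to preserve malnormality. This is hardest when $C_\Gamma(t)=E$, the case needed in degree two, because then there is almost no freedom in conjugating one involution to another. For that case we introduce a graph that records the potential obstructions, and show that it can be kept a forest.

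The method needs a WPD element, so it leaves the following question open.

\begin{question}
Can an irreducible lattice of higher rank, such as a finite index subgroup of $\SL_3(\Z)$, be sharply $2$-transitive?
\end{question}

\section{Proof}
\subsection{The main induction}
Let $\Gamma,c,t,E$ be as in Theorem \ref{thm:crit} and put $C=C_\Gamma(t)$. We call the cosets $hE$ \emph{axes}; $\Gamma$ permutes them by left multiplication. Let $\chi:E\to\Z$ be the homomorphism with $\chi(c)=1$. For $x\in\Gamma$ choose $e\in E$ such that $eo$ is a point of $Eo$ nearest to $xo$, and put $\pi(x)=\chi(e)$. We make these choices equivariantly, so that $\pi(ex)=\chi(e)+\pi(x)$ for all $e\in E$. For an axis $Y=hE$, elements $x,y\in\Gamma$ and nonempty subsets $U,V\subset\Gamma$, set
$$\delta_Y(x,y)=\pi(h^{-1}y)-\pi(h^{-1}x),\qquad d_Y(U,V)=\sup_{x\in U,\,y\in V}|\delta_Y(x,y)|\in[0,\infty].$$
These functions do not depend on the choice of $h$ and are $\Gamma$-invariant, and $d_Y$ satisfies the triangle inequality. By \cite[Theorem H]{BBF} (see also \cite[Section 4.5]{DGO}), nearest point projections between the translates of the orbit of a loxodromic WPD element satisfy the projection axioms. In our notation, there is $\theta>0$ such that for all axes $Y,Z,W$:
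\begin{itemize}
\item[(P0)] if $Y\ne Z$ then $d_Y(Z,Z)\le\theta$;
\item[(P1)] if $Y\ne Z$ and $d_Y(W,Z)>\theta$ then $d_Z(W,Y)\le\theta$;
\item[(P2)] only finitely many axes $V$ satisfy $d_V(Z,W)>\theta$.
\end{itemize}

Put $\norm g=\sup_Yd_Y(1,g)$. This is finite by (P2), subadditive, and invariant under inversion. A subset of $\Gamma$ is \emph{bounded} if this norm is bounded on it. Projections to the translates of $Eo$ are uniformly coarsely Lipschitz, so a subgroup with bounded orbits in $\Omega$ is bounded. For $e\in E$ and $h,x\in\Gamma$ we have
\begin{equation}\label{eq:shift}
\delta_{hE}(x,heh^{-1}x)=\chi(e),\qquad\norm{heh^{-1}}\ge|\chi(e)|,\qquad\norm e\le|\chi(e)|+\theta .
\end{equation}
Hence $\Gamma$ is not bounded, and \emph{a bounded subgroup without involutions acts freely on the axes}. By \eqref{eq:shift} and (P0), an element fixing two axes has finite order. So for $\gamma\notin E$ the group $E\cap\gamma E\gamma^{-1}$ equals $\gen t$ if $\gamma\in C$, and is trivial otherwise.

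Suppose for the moment that $C=E$. Let $J$ be the set of conjugates of nontrivial elements of $E$. An element $j=heh^{-1}\in J$ fixes exactly one axis, namely $hE$. As $E$ is abelian, $j$ also determines $e$, which we call its \emph{type}. For a subgroup $A$ acting freely on the axes, define a bipartite graph $\cG(A)$ as follows. Its vertices are the elements of $E\sm\{1\}$ and the double cosets $AgA\ne A$. Its edges are the $A$-conjugacy classes in $J$, and the class of $j$ joins the type of $j$ to $AjA$. Put
$$J(A)=\{j\in J\ :\ 1\ne jj'\in A\text{ for some }j'\in J\}.$$
If two distinct edges meet at a double coset, then their representatives lie in $J(A)$. In particular this holds for every edge on a cycle. Throughout, loops and pairs of parallel edges count as cycles.

\begin{defi}
A subgroup $A<\Gamma$ is \emph{admissible} if it is bounded, malnormal and has no involutions, and if moreover, in the case $C=E$, the set $J(A)$ is bounded and $\cG(A)$ is a forest.
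\end{defi}

The inductive step is the following counterpart of \cite[Theorem 1.1]{RST}, in which the ambient group stays fixed.

\begin{theorem}\label{thm:tec}
Let $A$ be admissible, $\Sigma\subset\Gamma$ bounded, and $v\in\Gamma\sm(A\cup AtA)$. Then there is an admissible subgroup $A_1>A$ with $A_1\cap\Sigma=A\cap\Sigma$ and $v\in A_1tA_1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:crit}, assuming Theorem \ref{thm:tec}]
The first assertion is the case $A=L=1$ of the second. The given subgroup $A$ is admissible: if $C=E$ then $J(A)$ is empty, so $\cG(A)$ has no cycles.

Enumerate $\Gamma$. We define admissible subgroups $A_s$ and bounded sets $\Sigma_s$, indexed by finite binary strings, starting from $A$ and $L$. The set $A_s\cup A_stA_s$ is bounded, so there is a first element $v\in\Gamma$ outside it. Apply Theorem \ref{thm:tec} to $(A_s,\Sigma_s,v)$ to get $A_{s0}$. Pick $f\in A_{s0}\sm A_s$ and put $\Sigma_{s0}=\Sigma_{s1}=\Sigma_s\cup\{f\}$. Apply the theorem to $(A_s,\Sigma_{s1},v)$ to get $A_{s1}$.

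The union $B$ along an infinite branch is malnormal, has no involutions, and satisfies $B\cap L=A$ and $\Gamma=B\cup BtB$. So $B\bs\Gamma\curvearrowleft\Gamma$ is sharply $2$-transitive of permutational characteristic $2$. The element $f$ above lies in $B$ for branches through $s0$, but not for branches through $s1$. We thus obtain $2^{\aleph_0}$ subgroups, and each is conjugate to only countably many of the others. Finally, $\Gamma$ is nonsplit by Corollary \ref{cor:nonsplit} below.
\end{proof}

\subsection{Dynamics on the axes}
A sequence $(Y_k)$ of axes, indexed by an interval in $\Z$, is a \emph{chain} if consecutive terms are distinct and each \emph{angle} $d_{Y_k}(Y_{k-1},Y_{k+1})$ exceeds $4\theta$. An element $w$ \emph{shifts} a bi-infinite chain if there is $\ell\ge1$ with $wY_k=Y_{k+\ell}$ for all $k$. The next lemma is a version of the standard local-to-global principle for projections.

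\begin{lemma}\label{lem:chain}
Let $(Y_k)$ be a chain.
\begin{enumerate}[(a)]
\item If $i<k$ then $Y_i\ne Y_k$, $d_{Y_k}(Y_i,Y_{k-1})\le\theta$ and $d_{Y_i}(Y_k,Y_{i+1})\le\theta$.
\item If $i<k$ and the axis $Z$ is not in the chain, then
$$d_Z(Y_i,Y_k)\le2\theta+\max_{i\le l<k}d_Z(Y_l,Y_{l+1}).$$
\item If the chain is bi-infinite, every axis $W$ has a \emph{position} $m\in\Z$, meaning that $d_{Y_k}(W,Y_{k+1})\le2\theta$ for $k<m$ and $d_{Y_k}(W,Y_{k-1})\le2\theta$ for $k>m$.
\item If $w$ shifts the chain, then for every axis $W$ and every $k$ we have $d_{Y_k}(w^{\pm n}W,Y_{k\pm1})\le2\theta$ for large $n$. In particular $w$ fixes no axis.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $k-i$, the case $k-i=1$ being (P0). If $k-i>1$ then $d_{Y_{k-1}}(Y_i,Y_{k-2})\le\theta$, so $d_{Y_{k-1}}(Y_i,Y_k)>3\theta$. Now (P0) gives $Y_i\ne Y_k$ and (P1) gives the first inequality. The second is symmetric.

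(b) Take the largest $l\in[i,k]$ with $d_Z(Y_i,Y_l)\le\theta$. If $l\ge k-1$ we are done. Otherwise put $Y=Y_{l+1}$. Then $d_Y(Y_i,Z)\le\theta$ by (P1), and $d_Y(Y_i,Y_k)>2\theta$ by (a). So $d_Y(Y_k,Z)>\theta$, and $d_Z(Y_k,Y)\le\theta$ by (P1).

(c) By (P2), $d_{Y_k}(W,Y_0)\le\theta$ for large $|k|$. In view of (a), the inequality $d_{Y_k}(W,Y_{k-1})>2\theta$ therefore fails for $k\gg0$ and holds for $k\ll0$. Let $m$ be the largest index for which it holds. For $k<m$, (a) gives $d_{Y_m}(W,Y_k)>\theta$. Hence $d_{Y_k}(W,Y_m)\le\theta$, and $d_{Y_k}(W,Y_{k+1})\le2\theta$.

(d) If $W$ has position $m$ then $w^nW$ has position $m+n\ell$, which gives the estimate. If $wW=W$, the estimate would bound the angles by $4\theta$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Assume $C=E$. Let $j\in J$ fix the axis $Y$, and let $Z\ne Y$ be an axis. Then
\begin{enumerate}[(a)]
\item $d_Z(Y,jZ)\le5\theta$;
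\item for every axis $W$, either $d_Z(Y,W)\le6\theta$ or $d_Z(Y,jW)\le6\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $jZ\ne Z$. If (a) fails, then (P1) gives $d_Z(Y,j^{-1}Z)=d_{jZ}(Y,Z)\le\theta$, so $d_Z(j^{-1}Z,jZ)>4\theta$. Then $(j^kZ)$ is a chain shifted by $j$, contradicting Lemma \ref{lem:chain}(d).

For (b), suppose that $d_{jZ}(Y,jW)=d_Z(Y,W)>6\theta$. Part (a), applied to $j^{-1}$ and $jZ$, gives $d_{jZ}(Y,Z)\le5\theta$. So $d_{jZ}(jW,Z)>\theta$, and $d_Z(jW,jZ)\le\theta$ by (P1). Now apply (a) again.
\end{proof}

\subsection{Generic constructions}
We need elements of $\Gamma$ that behave like free letters over a bounded set.

\begin{lemma}\label{lem:generic}
Let $\Delta\subset\Gamma$ be bounded, $\gamma\in\Gamma\sm E$ and $K=E\cap\gamma E\gamma^{-1}$. There are $p,q\in\Gamma$, centralizing $K$, with the following property. Let
$$w=s_1\sigma_1\cdots s_m\sigma_m,\qquad m\ge1,\quad s_k\in\{p^{\pm1},q^{\pm1}\},\quad\sigma_k\in\Delta\cup E,$$
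where $\sigma_k\notin K$ whenever $s_k,s_{k+1}$ are mutually inverse letters (indices modulo $m$). Then $w$ is not conjugate into $E$. In particular $w\ne1$.
\end{lemma}

\begin{proof}
Both $c$ and $\gamma$ centralize $K$. For large $M$ and $1\le i\le4$, put $b_i=\gamma c^{iM}\gamma$, $V_i=b_iE$ and $Y=\gamma E$. Then $Y\ne E,V_i$. With error terms independent of $M$,
$$d_Y(1,V_i)=iM+O(1),\qquad d_Z(1,V_i)=O(1)\quad\text{for }Z\ne Y,V_i .$$
In particular $V_i\ne E$. We claim that
\begin{equation}\label{eq:sep}
\sigma\in\Delta\cup E,\quad\sigma V_i=V_l\qquad\Longrightarrow\qquad i=l,\quad\sigma\in K.
\end{equation}
Indeed $d_Y(1,\sigma)=O(1)$, by (P0) if $\sigma\in E$. So $d_{\sigma^{-1}Y}(1,V_i)=d_Y(\sigma,V_l)=lM+O(1)$. As $\sigma^{-1}Y\ne V_i$, this forces $\sigma^{-1}Y=Y$ and $i=l$. The common stabilizer of $Y$ and $V_i$ is the conjugate of $K$ by $\gamma c^{iM}$, which is $K$. This proves \eqref{eq:sep}.

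Fix $M$, and put $p=b_1c^{M'}b_2^{-1}$ and $q=b_3c^{M'}b_4^{-1}$. Extend the word $w$ periodically, and define $w_k$, $k\in\Z$, by $w_0=1$ and $w_k=w_{k-1}s_k\sigma_k$. Write $s_k=\alpha_kc^{\pm M'}\beta_k^{-1}$ with $\alpha_k,\beta_k\in\{b_1,\dots,b_4\}$. The axis $Y_k=w_{k-1}\alpha_kE$ contains $y_k=w_{k-1}\alpha_k$ and $z_k=w_{k-1}s_k\beta_k$, and $d_{Y_k}(y_k,z_k)=M'$. By \eqref{eq:sep} and the assumption on $w$, we have $Y_k\ne Y_{k+1}$. Since $V_i\ne E$, the numbers $d_{V_i}(1,\sigma^{\pm1})$, $\sigma\in\Delta\cup E$, are bounded. Hence $d_{Y_k}(Y_{k-1},y_k)$ and $d_{Y_k}(z_k,Y_{k+1})$ are bounded independently of $M'$ and $w$. So for large $M'$ the sequence $(Y_k)$ is a chain shifted by $w$, and $w$ fixes no axis.
\end{proof}

\begin{cor}\label{cor:nonsplit}
$\Gamma$ has no nontrivial abelian normal subgroup.
\end{cor}

\begin{proof}
Given $g\ne1$, take $\Delta=\{g^{\pm1}\}$ and $\gamma\notin C$, so that $K=1$. By the lemma, $g$ does not commute with $pgp^{-1}$.
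\end{proof}

\subsection{Malnormality of free products}\label{sec:glue}
Fix an admissible subgroup $A$, and elements $p_1,q_1,\dots,p_r,q_r$ lying in distinct double cosets in $A\bs\Gamma/E$. We call these elements \emph{ends}, and study
$$A_1=\gen{A,f_1,\dots,f_r},\qquad f_i=p_ic^Nq_i^{-1},$$
for sufficiently large $N$. Here $O(1)$ denotes a quantity bounded in terms of $\theta$, $A$ and the ends, \emph{independently of $N$} and of all other choices. We say that $U$ and $V$ are \emph{close on} $Y$ if $d_Y(U,V)=O(1)$.

Put $\bar p_i=q_i$, $\bar q_i=p_i$, $\eps(p_i)=1$ and $\eps(q_i)=-1$. For an end $x$ let $f_x=xc^{\eps(x)N}\bar x^{-1}$, so that $f_{\bar x}=f_x^{-1}$. A word
$$w=a_0f_{x_1}a_1\cdots f_{x_m}a_m,\qquad a_k\in A,$$
is \emph{reduced}, of length $m$, if $a_k\ne1$ whenever $x_{k+1}=\bar x_k$. Set
$$u_0=a_0,\qquad u_k=u_{k-1}f_{x_k}a_k,\qquad Z_k=u_{k-1}x_kE.$$
We call the axes $Z_k$ the \emph{bridges} of the word. The word is \emph{cyclically reduced} if $m\ge1$, $a_0=1$ and its bi-infinite periodic extension $w^\infty$ is reduced. In that case the same formulas define $u_k$ and the bridges $Z_k$ of $w^\infty$ for all $k\in\Z$.

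\begin{lemma}\label{lem:bridges}
The bridges of a finite or bi-infinite reduced word form a chain. Moreover:
\begin{enumerate}[(a)]
\item $\delta_{Z_k}(u_{k-1},u_k)=\eps(x_k)N+O(1)$. On $Z_k$, all $u_i,Z_i$ with $i<k$ are close to $u_{k-1}$, and all $u_i,Z_i$ with $i>k$ are close to $u_k$.
\item On an axis that is not a bridge, all the $u_i$ and $Z_i$ are close to each other.
\item Let $w$ belong to $A$ or be cyclically reduced, and suppose that $w$ shifts some chain through an axis $W$. The angle of that chain at $W$ is $N+O(1)$ if $w\notin A$ and $W$ is a bridge of $w^\infty$. Otherwise it is $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bridge $Z_k$ contains $y_k=u_{k-1}x_k$ and $z_k=y_kc^{\eps(x_k)N}=u_ka_k^{-1}\bar x_k$. Since $A$ is bounded, $z_k$, $u_k$ and $y_{k+1}$ are close on every axis. Suppose that $z_k^{-1}y_{k+1}=\bar x_k^{-1}a_kx_{k+1}$ lies in $E$. Then $x_{k+1}=\bar x_k$ by the choice of the ends, and $a_k=1$ because $A$ acts freely on the axes. This is excluded, so $Z_k\ne Z_{k+1}$. By (P0) the angles are $N+O(1)$, so the bridges form a chain. Now (a) and (b) follow from Lemma \ref{lem:chain}(a),(b). By Lemma \ref{lem:chain}(d), the angle in (c) equals $d_W(w^{-n},w^n)+O(1)$ for large $n$. So (c) follows from (a), (b) and the boundedness of $A$.
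\end{proof}

Thus every reduced word of positive length has norm $N+O(1)$, and we obtain the following.

\begin{cor}\label{cor:free}
$A_1$ is the free product of $A$ and the free group on $f_1,\dots,f_r$. It is bounded and has no involutions, and each of its elements is conjugate in $A_1$ to an element of $A$ or to a cyclically reduced word. Given a bounded set $\Sigma$, we have $A_1\cap\Sigma=A\cap\Sigma$ for large $N$.
\end{cor}

We now define a graph $\cL$ that does not depend on $N$. Its vertices are the double cosets $AgA\ne A$. Its oriented edges are the triples $(x,e,x')$, where $x,x'$ are ends with $\eps(x)=\eps(x')$, $e\in E$, and $x\ne x'$ or $e\ne1$. Such an edge leads from $Axex'^{-1}A$ to $A\bar xe\bar x'^{-1}A$, and its reverse is $(\bar x,e,\bar x')$.

\begin{lemma}\label{lem:overlap}
Given $R$, the following holds for large $N$. Let $g,g'\notin A_1$ have norm at most $R$, and let $w,w'$ be reduced words with $gw'=wg'$. Then $w$ and $w'$ have the same length $m$, and $\cL$ contains a path of length $m$, without backtracking, from $AgA$ to $Ag'A$.
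\end{lemma}

\begin{proof}
We use primes for the data of $w'$. For every axis $Z$, the numbers $\delta_Z(1,w)$ and $\delta_Z(g,gw')$ differ by at most $2R$. By Lemma \ref{lem:bridges}, the sets $\{Z_k\}$ and $\{gZ'_k\}$ coincide, with matching signs. Their orders also agree, because $d_{Z_k}(1,Z_i)$ is $O(1)$ for $i<k$ and $N+O(1)$ for $i>k$. So $Z_k=gZ_k'$ and $\eps(x_k)=\eps(x'_k)$ for all $k$.

Put $g_k=u_k^{-1}gu_k'$. Then $g_k\notin A_1$, $g_0\in AgA$ and $g_m=g'$. The equality $Z_k=gZ_k'$ says that $g_{k-1}=x_ke_kx_k'^{-1}$ for some $e_k\in E$. Since $E$ is abelian,
$$g_k=a_k^{-1}f_{x_k}^{-1}\,g_{k-1}\,f_{x'_k}a'_k=a_k^{-1}\,\bar x_ke_k\bar x_k'^{-1}\,a'_k .$$
So the edges $(x_k,e_k,x'_k)$ form a path from $AgA$ to $Ag'A$. If it backtracks after step $k$, then $x_{k+1}=\bar x_k$ and $g_k=\bar x_ke_k\bar x_k'^{-1}$, whence $a_k=g_ka'_kg_k^{-1}$. Malnormality of $A$ gives $a_k=1$, which is impossible as $w$ is reduced.
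\end{proof}

\begin{prop}\label{prop:mal}
If $\cL$ is a forest, then $A_1$ is malnormal in $\Gamma$ for large $N$.
\end{prop}

\begin{proof}
Suppose that $w=gw'g^{-1}\ne1$ with $w,w'\in A_1$ and $g\notin A_1$. After changing $g$ within $A_1gA_1$, we may assume that each of $w,w'$ lies in $A$ or is cyclically reduced. They do not both lie in $A$, so by symmetry we assume that $w'$ is cyclically reduced. Then $w$ shifts the chain $(gZ_k')$, whose angles are $N+O(1)$. By Lemma \ref{lem:bridges}(c), $w$ is cyclically reduced and $gZ_1'=Z_k$ for some $k$.

The elements $u_{k-1}x_k$ and $gx_1'$ lie in $Z_k$. On $Z_k$ they are close to $Z_{k-1}$ and $gZ_0'$ respectively, so both are close to $w^{-n}$ for large $n$, by Lemma \ref{lem:chain}(d). Hence $gx_1'=u_{k-1}x_ke$ with $e\in E$ and $\chi(e)=O(1)$. The element $g_*=u_{k-1}^{-1}g=x_kex_1'^{-1}$ has norm $O(1)$, lies outside $A_1$, and conjugates $w'$ into $A_1$. Lemma \ref{lem:overlap} now gives a closed path in $\cL$ of positive length without backtracking, a contradiction.
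\end{proof}

When $C=E$ we must also keep track of $J(A_1)$.

\begin{prop}\label{prop:J}
Assume $C=E$. For large $N$, every $j\in J(A_1)$ is conjugate in $A_1$ to an element of one of two kinds:
\begin{itemize}
\item a \emph{short} element, that is, one of norm $O(1)$;
\item a \emph{long} element, that is, one of the form $p_iep_i^{-1}$ with $e\in E$ and $|\chi(e)|=N+O(1)$.
\end{itemize}
In particular $J(A_1)$ is bounded.
\end{prop}

\begin{proof}
Let $1\ne w=jj'\in A_1$ with $j'\in J$. We may conjugate by elements of $A_1$. If $w\in A$ then $j\in J(A)$, and $j$ is short because $A$ is admissible. So assume that $w$ is cyclically reduced; bridges will be those of $w^\infty$. Let $e$ be the type of $j$, and let $Y,Y'$ be the axes fixed by $j,j'$. They are distinct, as $w$ fixes no axis.

\emph{Step 1: the type of $j$.} We have $w^{-1}Y=j'^{-1}Y$ and $wY=jj'Y$. By Lemma \ref{lem:cancel}(a), these are close on $Y$ to $Y'$ and $jY'$ respectively. So \eqref{eq:shift} gives
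$$d_Y(w^{-1}Y,wY)=|\chi(e)|+O(1).$$
If the left side exceeds $4\theta$, then $(w^kY)$ is a chain shifted by $w$. By Lemma \ref{lem:bridges}(c), either $\chi(e)=O(1)$, or $Y$ is a bridge and $|\chi(e)|=N+O(1)$. If $Y$ is a bridge, then $j$ is conjugate in $A_1$ to some $p_iep_i^{-1}=f_i(q_ieq_i^{-1})f_i^{-1}$, and we are done. Assume from now on that $Y$ is not a bridge, so that $\chi(e)=O(1)$.

\emph{Step 2: there is a bridge $W$ such that $jW$ is a bridge.} If $Y'$ is a bridge, take $W=Y'$, for then $jW=wW$. Otherwise let $m$ be a position of $Y'$ in the chain of bridges. The axes $w^{-1}Y'$ and $wY'$ have positions on opposite sides of $m$, so $d_{Z_m}(w^{-1}Y',wY')\ge N-O(1)$. No term of the sequence
$$w^{-1}Y',\quad w^{-1}Y,\quad Y',\quad Y,\quad wY'$$
is a bridge, and its consecutive pairs are the translates of $\{Y,Y'\}$ by $w^{-1}$, $j'^{-1}$, $1$ and $j$. By the triangle inequality, some axis $W\ne Y,Y'$ has $d_W(Y,Y')\ge N/4-O(1)$. Put $W_{2k}=w^kW$ and $W_{2k+1}=w^kjW$. Consecutive terms are distinct, and the angles are
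$$d_W(j'^{-1}W,jW)\qquad\text{and}\qquad d_W(j^{-1}W,j'W).$$
Both are at least $d_W(Y,Y')-10\theta$, by Lemma \ref{lem:cancel}(a). So $(W_k)$ is a chain shifted by $w$, and by Lemma \ref{lem:bridges}(c) all its terms are bridges.

\emph{Step 3: $j$ is conjugate to a short element.} By Lemma \ref{lem:cancel}(b), on every axis $Z\ne Y$ the axis $Y$ is close to one of the bridges $W,jW$. That bridge differs from $Z$, since $d_Z(Y,Z)=\infty$. Let $l$ be a position of $Y$. Taking $Z=Z_l$ and using Lemma \ref{lem:bridges}(a), we find $u\in\{u_{l-1},u_l\}$ that is close to $Y$ on $Z_l$. On the other bridges, $u$ and $Y$ are close by the definition of position. On an axis $Z\ne Y$ that is not a bridge, they are close by Lemma \ref{lem:bridges}(b). Therefore, for all $Z\ne Y$,
$$d_Z(u,ju)\le d_Z(u,Y)+d_{j^{-1}Z}(Y,u)=O(1).$$
Also $d_Y(u,ju)=|\chi(e)|=O(1)$. Thus $u^{-1}ju$ is short.

The last assertion holds because $A_1$ is bounded.
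\end{proof}

\subsection{Linearity of free products}
The following fact is well known; see Shalen \cite{Sh} and, over $\R$, \cite{GG}. We include the usual leading coefficient argument.

\begin{prop}\label{prop:lin}
Let $\Bbbk$ be an uncountable field, $n\ge2$, and let $G,G'<\GL_n(\Bbbk)$ be countable groups without nontrivial scalars. Then $\gen{G,fG'f^{-1}}$ is naturally isomorphic to $G*G'$ for some $f\in\GL_n(\Bbbk)$.
\end{prop}

\begin{proof}
Choose $f$ with entries algebraically independent over the countable field generated by the entries of $G$ and $G'$. It suffices to show that for nontrivial $g_i\in G$, $g_i'\in G'$ and $m\ge1$, the function $\Phi(x)=\prod_{i=1}^mg_ixg_i'x^{-1}$ is not identically $1$ on $\GL_n(\overline\Bbbk)$. The matrices $g_i,g_i'$ are not scalar, so in a Zariski generic basis their $(1,n)$ and $(n,1)$ entries are nonzero. In such a basis take $x=\diag(z,1,\dots,1,z^{-1})$. The coefficient of $z^{2m}$ in $\Phi(x)$ is a nonzero multiple of $g_1\mathrm e_{1n}$, where $\mathrm e_{1n}$ is a matrix unit. So $\Phi$ is not constant.
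\end{proof}

\subsection{Proof of the main theorems}
Let $A$ be admissible and $\Sigma$ bounded. We first sort out the possibilities for $v$.

\begin{lemma}\label{lem:flip}
Let $v\notin A$.
\begin{enumerate}[(a)]
\item If $AvA=Av^{-1}A$, then this double coset contains an involution.
\item If $C=E$ and $AvA$ is not in the component of $\cG(A)$ containing $t$, then $AtA$, $AvA$ and $Av^{-1}A$ lie in three distinct components.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is as in \cite{RST}. If $v^{-1}=ava'$ with $a,a'\in A$, then $(va)^2=a'^{-1}a$ lies in $A$ and commutes with $va\notin A$. So it is trivial.

(b) Inversion induces an automorphism of the forest $\cG(A)$ that fixes the adjacent vertices $t$ and $AtA$. So $Av^{-1}A$ is not in their component either. Suppose that $AvA$ and $Av^{-1}A$ lie in one component. Inversion reverses the segment between them, which has even length, so it fixes the middle vertex. A fixed vertex is either $t$ or, by (a), a double coset adjacent to $t$. This is a contradiction.
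\end{proof}

\begin{prop}[Generic extension]\label{prop:gen}
Let $v\notin A\cup AtA$. Assume one of the following.
\begin{enumerate}[(i)]
\item The double cosets $AtA$, $AvA$, $Av^{-1}A$ are distinct, and if $C=E$ they lie in distinct components of $\cG(A)$.
\item $C\ne E$, and $v=hth^{-1}$ for some $h\in\Gamma$.
\end{enumerate}
Then there is an admissible $A_1>A$ with $A_1\cap\Sigma=A\cap\Sigma$ and $v\in A_1tA_1$.
\end{prop}

\begin{proof}
In case (i) choose $\gamma\notin C$, so that $K=1$, and put $h=1$, $U_p=\{1,t\}$, $U_q=\{1,v\}$. In case (ii) choose $\gamma\in C\sm E$, so that $K=\gen t$, and put $U_p=\{1\}$, $U_q=\{h\}$. Let $\Delta$ be the set of products of five elements of $A\cup\{t,v^{\pm1},h^{\pm1}\}$, and take $p,q$ from Lemma \ref{lem:generic}. Since $t,v\notin A$ and $A$ has no involutions, for $s\in\{p,q\}$ we have
\begin{equation}\label{eq:U}
u,u'\in U_s,\quad a\in A,\quad u'^{-1}au\in K\qquad\Longrightarrow\qquad u=u',\quad a=1.
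\end{equation}
The ends will be the products $us$ with $u\in U_s$, paired as follows:
$$\text{(i)}\quad(p_1,q_1)=(p,q),\ \ (p_2,q_2)=(tp,vq);\qquad\qquad\text{(ii)}\quad(p_1,q_1)=(p,hq).$$
Then $v=f_2^{-1}tf_1$ in case (i) and $v=f_1^{-1}tf_1$ in case (ii). So $v\in A_1tA_1$.

Consider triples $(x,e,y)$, where $x=us$ and $y=u's'$ are ends and $e\in E$. Call such a triple \emph{essential} unless $s=s'$ and $e\in K$. We claim:
\begin{enumerate}
\item If the triple is essential, then $xey^{-1}\notin A\cup AtA\cup Av^{\pm1}A$.
\item For any triple, $xey^{-1}\in A$ only if $x=y$ and $e=1$.
\item Distinct essential triples give distinct double cosets $Axey^{-1}A$.
\item If the triple is essential and $j\in Axey^{-1}A$ is conjugate into $E$, then $x=y$ and $j$ is $A$-conjugate to $xex^{-1}$.
\end{enumerate}
A failure of (1) gives $ses'^{-1}\sigma=1$ with $\sigma\in\Delta$. By Lemma \ref{lem:generic}, $s=s'$ and $\sigma\in K$. But then $e\in K$, a contradiction. Statement (2) follows, because for an inessential triple other than $(x,1,x)$ the element $xey^{-1}$ is $t$ or $v^{\pm1}$. For (3), suppose that $xey^{-1}ay'e'^{-1}x'^{-1}a'=1$ with $a,a'\in A$ and both triples essential. By Lemma \ref{lem:generic} and \eqref{eq:U}, either $y=y'$ and $a=1$, or $x=x'$ and $a'=1$. In both cases (2) shows that the triples are equal. In (4), $j$ is $A$-conjugate to some $xey^{-1}a$, which is conjugate to $ses'^{-1}(u'^{-1}au)$. Lemma \ref{lem:generic} and \eqref{eq:U} give $x=y$ and $a=1$.

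By (2) the ends lie in distinct double cosets in $A\bs\Gamma/E$, so Section \ref{sec:glue} applies. By (1) and (3), each essential edge of $\cL$ has two distinct endpoints and forms a whole component. The inessential edges form the path through $AvA,AtA,Av^{-1}A$ in case (i), and a single edge from $AtA$ to $AvA$ in case (ii). So $\cL$ is a forest. By Corollary \ref{cor:free} and Propositions \ref{prop:mal} and \ref{prop:J}, it remains only to show that $\cG(A_1)$ is a forest when $C=E$. We are then in case (i).

Suppose that $\cG(A_1)$ has a cycle. Represent each of its edges by a short or long element $j$. If $j$ is short, put $\hat\jmath=j$. If $j=p_iep_i^{-1}$ is long, put
$$\hat\jmath=jf_i=p_i(ec^N)q_i^{-1}\ \text{ if }\chi(e)<0,\qquad\hat\jmath=f_i^{-1}j=q_i(ec^{-N})p_i^{-1}\ \text{ if }\chi(e)>0.$$
In all cases $\hat\jmath\in A_1jA_1$ and $\norm{\hat\jmath}=O(1)$. Let $j,j'$ represent two edges of the cycle that meet at a double coset. By Lemma \ref{lem:overlap}, $A\hat\jmath A$ and $A\hat\jmath'A$ lie in one component of $\cL$.

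If $j$ were long, then $A\hat\jmath A$ would be an isolated vertex of $\cL$ by (1) and (3), and so would contain $\hat\jmath'$. For short $j'$ this contradicts (4). For long $j'$ it gives $j=j'$ by (3), again a contradiction. Hence all the representatives are short.

If $AjA$ and $Aj'A$ lay on an essential edge of $\cL$, then by (4) each of $j,j'$ would be $A$-conjugate to $p_iep_i^{-1}$ or $q_ieq_i^{-1}$, for the same $i$ and $e$. They would then represent the same edge of $\cG(A_1)$. So either $AjA=Aj'A$, or both belong to $\{AtA,AvA,Av^{-1}A\}$. Our representatives therefore form a closed path, with distinct edges, in the graph obtained from $\cG(A)$ by identifying these three vertices. By (i) that graph is a forest, a contradiction.
\end{proof}

\begin{prop}[Folding]\label{prop:fold}
Assume $C=E$ and let $h\in\Gamma$. There is an admissible $A_1\ge A$ with $A_1\cap\Sigma=A\cap\Sigma$ and $h\in A_1E$.
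\end{prop}

\begin{proof}
We may assume $h\notin AE$. Apply Section \ref{sec:glue} with $r=1$, $p_1=1$ and $q_1=h$, so that $h=f_1^{-1}c^N\in A_1E$. For each $1\ne e\in E$, the graph $\cL$ has one edge, joining $AeA$ to $Aheh^{-1}A$. The elements $e$ and $heh^{-1}$ represent distinct edges of $\cG(A)$, which join the same two double cosets to the vertex $e$. So the barycentric subdivision of $\cL$ is a subgraph of $\cG(A)$, and $\cL$ is a forest. As before, it remains to show that $\cG(A_1)$ is a forest.

Let $\cG'$ be obtained from $\cG(A)$ by folding together the edges represented by $e$ and $heh^{-1}$, for every $e$. A single fold turns a forest into a forest, and a cycle in $\cG'$ would appear after finitely many folds. So $\cG'$ is a forest. Its vertices are the types and the components of $\cL$. Since $f_1$ conjugates $heh^{-1}$ to $e$, the natural map $\cG(A)\to\cG(A_1)$ factors through $\cG'$.

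Suppose that $\cG(A_1)$ has a cycle, and represent its edges by short or long elements. By \eqref{eq:shift}, a short element and a long element have different types. As $r=1$, there is at most one long element of each type. Each type on the cycle belongs to two of its edges, so all the representatives are short. By Lemma \ref{lem:overlap} they form a closed path in $\cG'$. Its edges are distinct, because their images in $\cG(A_1)$ are. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tec}]
Suppose that $C\ne E$. If $AvA\ne Av^{-1}A$, apply Proposition \ref{prop:gen}(i). Otherwise replace $v$ by an involution in $AvA$, using Lemma \ref{lem:flip}(a), and apply Proposition \ref{prop:gen}(ii).

Suppose that $C=E$. If $AvA$ is not in the component of $t$, apply Lemma \ref{lem:flip}(b) and Proposition \ref{prop:gen}(i). Otherwise let $j_1,\dots,j_l$ represent the edges of a path in $\cG(A)$ from $AvA$ to $t$, and write $j_i=h_ie_ih_i^{-1}$ with $e_i\in E$. Applying Proposition \ref{prop:fold} $l$ times, we get an admissible $A_1$ with $A_1\cap\Sigma=A\cap\Sigma$ and $h_i\in A_1E$ for all $i$. Then $A_1j_iA_1=A_1e_iA_1$. Consecutive edges of the path share a type or a double coset, so all the sets $A_1j_iA_1$ are equal. The first contains $v$ and the last contains $t$.
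\end{proof}

This completes the proof of Theorem \ref{thm:crit}. We turn to its applications.

\begin{proof}[Proof of Theorem \ref{thm:s2t}]
Let $\lambda\in\Bbbk^\times$ have infinite order. If $\Char\Bbbk\ne2$, take $c=\diag(\lambda,\lambda^{-1},1,\dots,1)$, with $t=\diag(-1,1)$ for $n=2$ and $t=\diag(-1,-1,1,\dots,1)$ for $n\ge3$. If $\Char\Bbbk=2$, take $c=\diag(\lambda,\lambda,\lambda^{-2},1,\dots,1)$ and $t=1+\mathrm e_{12}$. In each case $E=\gen{c,t}\cong\Z\times\Z/2\Z$ has no nontrivial scalars. After conjugating $E$ as in Proposition \ref{prop:lin}, we have $H=\gen{L,E}=L*E$.

We check the hypotheses of Theorem \ref{thm:crit}. The group $H$ is the HNN extension of $L*\gen t$ with stable letter $c$ centralizing $\gen t$. It acts on the Bass--Serre tree with finite edge stabilizers, so $c$ is a loxodromic WPD element, and $L$ fixes a vertex. Free factors are malnormal. Hence $E(c)=C_H(t)=E$, and a point stabilizer $A$ of the given action, being malnormal in $L$, is malnormal in $H$. Every involution is conjugate into a free factor, hence to $t$. Finally, the retraction $H\to L$ kills all conjugates of $E$, so no nontrivial element of $A$ is a product of their elements.
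\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Necessity was noted in the introduction. Conversely, let $t$ be an involution. Its centralizer is an infinite subgroup of a hyperbolic group, so it contains an element $c_0$ of infinite order. This element is loxodromic and WPD on a Cayley graph. The group $E=E(c_0)$ contains $t$, and has a finite normal subgroup $F$ such that $E/F$ is infinite cyclic or infinite dihedral. The image of $t$ in $E/F$ has finite order and commutes with an element of infinite order, so it is trivial. The assumption on finite subgroups now gives $F=\gen t$, and excludes the dihedral case. So $E=\gen c\times\gen t$ for some $c$, and Theorem \ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(1) For each $n\ge2$ there is a compact hyperbolic $n$-manifold $M$ with nonempty connected totally geodesic boundary. For $n=2$ take a one-holed torus; in general this is a theorem of Long and Reid \cite{LR}. Mirroring the boundary gives a compact orbifold $\Gamma\bs\mathbf H^n$. The nontrivial finite subgroups of $\Gamma$ are the groups of order $2$ generated by the reflections in the lifts of $\partial M$. These reflections form one infinite conjugacy class, and each centralizes a copy of the infinite group $\pi_1(\partial M)$. Apply Theorem \ref{thm:hyp}.

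(2) Thurston's hyperbolic Dehn filling theorem \cite{Th}, applied to a hyperbolic knot complement, gives a closed orientable hyperbolic $3$-orbifold whose singular set is one closed geodesic of cone angle $\pi$. The nontrivial finite subgroups of its fundamental group have order $2$ and are generated by the half-turns about the lifts of this geodesic. The half-turns form one infinite conjugacy class, and each commutes with a loxodromic element. Apply Theorem \ref{thm:hyp}.

(3) Let $T$ be an infinite torsion-free hyperbolic Kazhdan group, such as a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. Let $E=\gen c\times\gen t\cong\Z\times\Z/2\Z$. Then $G=T*E$ is hyperbolic relative to $E$. The subgroup $T$ is \emph{suitable}: it contains two noncommensurable loxodromic elements whose maximal virtually cyclic subgroups intersect trivially. By \cite[Theorem 2.4]{Os} there is an epimorphism $\eta:G\to\Gamma$ such that:
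\begin{itemize}
\item $\eta$ is injective on $E$, and $\Gamma$ is hyperbolic relative to $\eta(E)$;
\item $\eta(T)$ is suitable and contains $\eta(c)$ and $\eta(t)$;
\item every element of finite order in $\Gamma$ is the image of one in $G$.
\end{itemize}
So $\Gamma=\eta(T)$ has property (T), and it is word hyperbolic because $E$ is virtually cyclic. Its involutions are conjugate to $\eta(t)$, which is not central since $\Gamma$ has a suitable subgroup. The peripheral subgroup $\eta(E)$ has finite intersection with its conjugates by outside elements, so it equals $E(\eta(c))$. Apply Theorem \ref{thm:crit}.
\end{proof}

\begin{thebibliography}{AAT25}

\bibitem[AA26]{AA} M. Amelio and S. Andr\'e, \emph{Non-split sharply 2- and 3-transitive groups in $\SL_n(\Z)$}, arXiv:2604.07001.

\bibitem[AAT25]{AAT} M. Amelio, S. Andr\'e and K. Tent, \emph{Non-split sharply 2-transitive groups of odd positive characteristic}, Int. Math. Res. Not. (2025), no. 19, rnaf294.

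\bibitem[AG24]{AG} S. Andr\'e and V. Guirardel, \emph{Finitely generated simple sharply 2-transitive groups}, Compos. Math. 160 (2024), 1941--1957.

\bibitem[AT23]{AT} S. Andr\'e and K. Tent, \emph{Simple sharply 2-transitive groups}, Trans. Amer. Math. Soc. 376 (2023), 3965--3993.

\bibitem[BBF15]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem[GG14]{GG14} Y. Glasner and D. D. Gulko, \emph{Sharply 2-transitive linear groups}, Int. Math. Res. Not. (2014); arXiv:1208.2427.

\bibitem[GG21]{GG} Y. Glasner and D. D. Gulko, \emph{Non-split linear sharply 2-transitive groups}, Proc. Amer. Math. Soc. 149 (2021), 2305--2317; arXiv:1608.04085.

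\bibitem[GMS15]{GMS} G. Glauberman, A. Mann and Y. Segev, \emph{A note on groups generated by involutions and sharply 2-transitive groups}, Proc. Amer. Math. Soc. 143 (2015), 1925--1932.

\bibitem[HO16]{HO} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016), 307--353.

\bibitem[LR01]{LR} D. D. Long and A. W. Reid, \emph{Constructing hyperbolic manifolds which bound geometrically}, Math. Res. Lett. 8 (2001), 443--455.

\bibitem[MS81]{MS} G. A. Margulis and G. A. Soifer, \emph{Maximal subgroups of infinite index in finitely generated linear groups}, J. Algebra 69 (1981), 1--23.

\bibitem[NS25]{NS} J. de la Nuez Gonz\'alez and R. Sullivan, \emph{Two generalisations of sharp $k$-transitivity}, arXiv:2502.11166.

\bibitem[Osi10]{Os} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010), 1--39.

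\bibitem[RST17]{RST} E. Rips, Y. Segev and K. Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. 19 (2017), 2895--2910.

\bibitem[RT19]{RT} E. Rips and K. Tent, \emph{Sharply 2-transitive groups of characteristic 0}, J. Reine Angew. Math. 750 (2019), 227--238.

\bibitem[Sha79]{Sh} P. B. Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra 15 (1979), 187--197.

\bibitem[Thu80]{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem[TZ16]{TZ} K. Tent and M. Ziegler, \emph{Sharply 2-transitive groups}, Adv. Geom. 16 (2016), 131--134.

\bibitem[W\"ah86]{Wa} H. W\"ahling, \emph{Lokal endliche, scharf zweifach transitive Permutationsgruppen}, Abh. Math. Sem. Univ. Hamburg 56 (1986), 107--113.

\bibitem[Zas36]{Za} H. Zassenhaus, \emph{\"Uber endliche Fastk\"orper}, Abh. Math. Sem. Univ. Hamburg 11 (1936), 187--220.

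\end{thebibliography}
\end{document}
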